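\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sing}{\operatorname{Sing}}

\title{A short proof of Bonnet's theorems\\
on the cohomology of polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F:\CC^n\to\CC^q$, $n>q$, be a polynomial mapping whose weighted
leading terms define a reduced complete intersection. Bonnet showed
that this fibre at infinity governs the De Rham cohomology of all the
fibres of $F$, as well as the relative cohomology of $F$. We give a
short algebraic proof of his two theorems, with non-isolated
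singularities, the Milnor number formula and the degree bounds
included. It consists in lifting a basis of the De Rham complex at
infinity to a $\CC[F]$-basis of the relative forms, in which the
differential sends each element to another one or to zero.
\end{abstract}

\section{Introduction}

Let $F=(f_1,\dots,f_q):\CC^n\to\CC^q$ be a dominant polynomial map, with
$m=n-q>0$. We are concerned with the cohomology of polynomial forms
along the fibres of $F$, taken one at a time or all together. For germs
of isolated singularities, the theory is due to Brieskorn (\cite{Br})
in the case of hypersurfaces and to Greuel (\cite{Gr}) in the case of
complete intersections. Global versions for a single polynomial were
obtained by Gavrilov and by Bonnet and Dimca (\cite{Ga}, \cite{BD}).
For a semi-weighted homogeneous polynomial, Yakovenko (\cite{Ya}) gave
an elementary way of decomposing forms, based on work of Fran\c{c}oise
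(\cite{Fr}). The case of arbitrary $q$ is the subject of Bonnet's paper
\cite{Bo}, whose two theorems we prove again here.

We recall his setting. Put $S=\CC[x_1,\dots,x_n]$ and
$A=\CC[F]=\CC[f_1,\dots,f_q]$. Let $\Omega=\bigoplus\Omega^k$ be the
algebra of polynomial forms, with $\Omega^k=0$ for $k<0$. Give $x_i$
and $dx_i$ a weight $p_i>0$. The words {\em degree}, {\em homogeneous}
and {\em leading term} always refer to these weights. Let $g_i$ be the
leading term of $f_i$, and set
$$
\theta_F=df_1\wedge\dots\wedge df_q,\qquad
\theta_G=dg_1\wedge\dots\wedge dg_q,\qquad I=(g_1,\dots,g_q).
$$
Let $J\subset S$ be the ideal of the coefficients of $\theta_G$, which
are the $q$-minors of $(\partial g_i/\partial x_j)$. For $y\in\CC^q$,
put $I_y=(f_1-y_1,\dots,f_q-y_q)$. We call a $k$-form $\omega$:
\begin{itemize}
\item closed on $F^{-1}(y)$ if $\theta_F\wedge d\omega\in I_y\Omega$,
and exact there if $\omega\in d\Omega^{k-1}+I_y\Omega^k$;
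\item closed at infinity if $\theta_G\wedge d\omega\in I\Omega$,
and exact there if $\omega\in d\Omega^{k-1}+I\Omega^k$;
\item relatively closed if $\theta_F\wedge d\omega=0$, and relatively
exact if $\omega\in d\Omega^{k-1}+\sum_i df_i\wedge\Omega^{k-1}$.
\end{itemize}
The three quotients of closed by exact $k$-forms are written
$H^k(F^{-1}(y))$, $H^k(F^{-1}(\infty))$ and $H^k(F)$.

\begin{df}
One calls $F$ a complete intersection at infinity when $I$ is radical
and its zero set $F^{-1}(\infty)=V(I)$ has codimension $q$.
\end{df}
The singular set $\Sing F^{-1}(\infty)=V(I+J)$ then has dimension $<m$,
by the Jacobian criterion. We denote its codimension by
$$
c=m-\dim \Sing F^{-1}(\infty)\geq 1,
$$
with $c=\infty$ if it is empty. The hypotheses
$\dim\Sing F^{-1}(\infty)<n-q-k$ and $\dim\Sing F^{-1}(\infty)=0$ of
\cite{Bo} read $k<c$ and $c=m$. When $c\geq m$, the number
$$
\mu=\dim_\CC S/(I+J)
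$$
is finite.

\begin{thh}[Bonnet]\label{fibres}
Suppose that $F$ is a complete intersection at infinity, and let
$y\in\CC^q$. Then $H^0(F^{-1}(y))=\CC$, and $H^k(F^{-1}(y))=0$ for
$0<k<c$. If $c\geq m$, then $\dim H^m(F^{-1}(\infty))=\mu$, and any
homogeneous forms giving a basis of $H^m(F^{-1}(\infty))$ also give a
basis of $H^m(F^{-1}(y))$.
\end{thh}
The second theorem is the counterpart over $A$ of the first.

\begin{thh}[Bonnet]\label{relative}
Suppose that $F$ is a complete intersection at infinity. Then
$H^0(F)=A$, and $H^k(F)=0$ for $0<k<c$. If $c\geq m$, the $A$-module
$H^m(F)$ is free on any homogeneous basis $\omega_1,\dots,\omega_\mu$ of
$H^m(F^{-1}(\infty))$, and each $m$-form $\omega$ has an expansion
$$
\omega=\sum_i a_i(F)\,\omega_i+d\xi+\sum_j\eta_j\wedge df_j
$$
in which the polynomials $a_i$ are unique and
$$
\deg a_i(F)\leq\deg\omega-\deg\omega_i,\qquad
\deg\xi\leq\deg\omega,\qquad
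\deg\eta_j\leq\deg\omega-\deg f_j .
$$
\end{thh}

The only earlier proof that we know in this generality is the one in
\cite{Bo}. It lowers the degree of a primitive step by step, which
requires a symmetric division lemma and an integration modulo $I^2$.
Besides the De Rham--Saito lemma, it quotes a theorem of Greuel for the
value of $\mu$, an analytic theorem of Malgrange for the vanishing of
$H^k(F)$, and Zariski's Main Theorem for $H^0(F)$. (Length formulas like
Greuel's can also be reached algebraically, through generalized Koszul
complexes; see \cite{IV}.)

Of all this we keep only the De Rham--Saito lemma, and we prove it. The
new point is to lift a basis of {\em all} the forms at infinity,
chosen compatibly with $d$, instead of a basis of the cohomology. The
lifted family is free over $A$ by a dimension count, so no primitive
has to be corrected. Both kinds of cohomology can be read off from
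it, and the formula for $\mu$ follows by comparing the ranks of two free
modules. Apart from the Jacobian criterion and the Nullstellensatz, we
use two textbook facts.
\begin{itemize}
\item[(CM)] If $q$ homogeneous polynomials define a set of codimension
$q$, they form a regular sequence. The quotient ring is Cohen--Macaulay,
and an ideal of it whose zero set has codimension $\geq l$ contains a
regular sequence of length $l$ (\cite{Ei}, Chapter 18).
\item[(GS)] The critical values of a polynomial map $\CC^n\to\CC^q$ lie
in an algebraic hypersurface (\cite{Ha}, III.10.6).
\end{itemize}
Here a sequence is {\em regular} if multiplication by each term is
injective modulo the preceding ones. Thus the unit ideal contains the
regular sequence $1,1,\dots$

From now on, $F$ is a complete intersection at infinity. We end the paper
with an example that marks the limits of the method.

\section{Description of the forms at infinity}

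In this section we construct the bases to be lifted. Let $N$ be the
ideal of $\Omega$ generated by the $g_i$ and the $dg_i$, and put
$\Omega_\infty=\Omega/N$. Let $i_X$ be the contraction with the Euler
field $X=\sum p_ix_i\,\partial/\partial x_i$. As
$i_Xdg_i=\deg(g_i)g_i$, the ideal $N$ is stable under $i_X$ as well as
under $d$, and $i_X\theta_G\in I\Omega$. For $\omega$ homogeneous of
degree $r$, Cartan's formula gives
\begin{equation}\label{cartan}
r\omega=d\,i_X\omega+i_X\,d\omega .
\end{equation}
Consequently the complex
\begin{equation}\label{poincare}
0\longrightarrow\CC\longrightarrow\Omega^0_\infty
\stackrel{d}{\longrightarrow}\Omega^1_\infty
\stackrel{d}{\longrightarrow}\Omega^2_\infty\longrightarrow\cdots
\end{equation}
is exact. For each $k\geq0$, choose a family $W^k\subset\Omega^k$ of
homogeneous forms giving a basis of
$\Omega^k_\infty/d\Omega^{k-1}_\infty$ if $k>0$, and of
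$\Omega^0_\infty/\CC$ if $k=0$. These families may be infinite, and
their members have positive degree. Set
$$
E^0=\{1\}\sqcup W^0,\qquad E^k=dW^{k-1}\sqcup W^k\quad(k>0).
$$
By the exactness of (\ref{poincare}), {\em $E^k$ gives a basis of
$\Omega^k_\infty$.}

Since $dg_i\wedge\eta=d(g_i\eta)-g_i\,d\eta$, and since all $m$-forms
are closed at infinity, we have
$H^m(F^{-1}(\infty))=\Omega^m_\infty/d\Omega^{m-1}_\infty$. So
{\em $W^m$ is an arbitrary homogeneous basis of $H^m(F^{-1}(\infty))$.}

For $L\subset\{1,\dots,q\}$, let $L^c$ be its complement and put
$dg_L=\bigwedge_{i\in L}dg_i$, with $dg_\emptyset=1$. We use the same
notation for other families of 1-forms.

\begin{prop}\label{infinity}
{\rm(a)} If $k\leq c$, the forms $dg_L\wedge e$, where $|L|\leq k$ and
$e\in E^{k-|L|}$, give a basis of the vector space $\Omega^k/I\Omega^k$.

{\rm(b)} If $k<c$, the forms $\theta_G\wedge dw$, $w\in W^k$, are
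linearly independent modulo $I\Omega$.

{\rm(c)} The forms $\theta_G\wedge dw$, $w\in W^{m-1}$, span the vector
space $(I+J)\Omega^n/I\Omega^n$.
\end{prop}
We first prove the division lemma of De Rham and Saito (\cite{Sa}). The
induction modulo a non-zero-divisor is Saito's idea.

\begin{lem}\label{division}
Let $R$ be a commutative ring and $\Lambda$ the exterior algebra of
$R^n$. Let $\theta_1,\dots,\theta_q\in\Lambda^1$ generate the ideal $K$
of $\Lambda$, and let $J_\theta\subset R$ be the ideal of the
coefficients of $\theta=\theta_1\wedge\dots\wedge\theta_q$. Suppose that
$\omega\in\Lambda^k$ and $\theta\wedge\omega=0$. Then:

{\rm(i)} $J_\theta\,\omega\subset K$;

{\rm(ii)} if $J_\theta$ contains a regular sequence of length $k+1$,
then $\omega\in K$.
\end{lem}
\dem (i) A coefficient of $\theta$ has the form
$\Delta=\iota_q\cdots\iota_1\theta$, where the $\iota_j$ are
contractions with elements of the dual basis. Expand
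$0=\iota_q\cdots\iota_1(\theta\wedge\omega)$ by the Leibniz rule. The
term in which every contraction acts on $\theta$ is $\Delta\omega$. All
the other terms keep a factor $\theta_i$, so they lie in $K$.

(ii) We use induction on $k$, for all rings at once. Let $a$ be the
first term of the sequence. We construct
$\omega_1,\dots,\omega_{k+1}\in\Lambda^k$, congruent to $\omega$ modulo
$K$, such that $a\omega_p$ lies in the power $K^p$. This is enough:
as $K^{k+1}\cap\Lambda^k=0$, we get $a\omega_{k+1}=0$, hence
$\omega_{k+1}=0$.

By (i) we can take $\omega_1=\omega$, which settles the case $k=0$.
Given $\omega_p$ with $p\leq k$, write
$$
a\omega_p=\sum_{|L|=p}\theta_L\wedge\gamma_L,\qquad
\gamma_L\in\Lambda^{k-p}.
$$
Multiplying by $\theta_{L^c}$ gives $\theta\wedge\gamma_L\in a\Lambda$.
The induction hypothesis over $R/aR$ provides $\zeta_L\in\Lambda^{k-p}$
with $\gamma_L-a\zeta_L\in K$. Put
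$\omega_{p+1}=\omega_p-\sum\theta_L\wedge\zeta_L$. Then
$a\omega_{p+1}=\sum\theta_L\wedge(\gamma_L-a\zeta_L)\in K^{p+1}$.
\qed

\noindent{\bf Proof of proposition \ref{infinity}:} By (CM), the image
of $J$ in $R=S/I$ contains a regular sequence of any length $\leq c$.
So lemma \ref{division} gives
\begin{equation}\label{div}
\omega\in\Omega^k,\quad k<c,\quad\theta_G\wedge\omega\in I\Omega
\quad\Longrightarrow\quad\omega\in N .
\end{equation}

(a) The family $E^k$ spans $\Omega^k$ modulo
$I\Omega^k+\sum dg_i\wedge\Omega^{k-1}$, so our forms span by induction
on $k$. Consider a non-trivial relation
$\sum_L dg_L\wedge e_L\in I\Omega$, where $e_L$ is a linear combination
of $E^{k-|L|}$. Reducing modulo $N$ shows that $e_\emptyset=0$. Take $L$
minimal for inclusion with $e_L\neq0$. Multiplying by $dg_{L^c}$ leaves
$\theta_G\wedge e_L\in I\Omega$. Since $k-|L|<c$, we get $e_L\in N$ from
(\ref{div}). This contradicts the independence of $E^{k-|L|}$
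modulo $N$.

For (b) and (c) we borrow a computation from \cite{Bo}, lemma 2.5. Let
$\omega$ be homogeneous of degree $r$ and closed at infinity. Apply
$i_X$ to $\theta_G\wedge d\omega\in I\Omega$. As
$i_X\theta_G\in I\Omega$, we obtain
$\theta_G\wedge i_Xd\omega\in I\Omega$, that is, by (\ref{cartan}),
\begin{equation}\label{euler}
\theta_G\wedge(r\omega-d\,i_X\omega)\in I\Omega .
\end{equation}

(b) Suppose that $\omega=\sum\lambda_w w$ is closed at infinity. Since
$I$ is homogeneous, we may assume that all the $w$ in this sum have the
same degree $r>0$. By (\ref{euler}) and (\ref{div}),
$\omega\in d\Omega^{k-1}+N$. All the $\lambda_w$ then vanish, by the
choice of $W^k$.

(c) We have $J\Omega^n=\theta_G\wedge\Omega^m$. Homogeneous $m$-forms are
closed at infinity and have positive degree, so (\ref{euler}) shows that
$\theta_G\wedge\Omega^m$ and $\theta_G\wedge d\Omega^{m-1}$ agree modulo
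$I\Omega^n$. Finally $dW^{m-1}$ spans $d\Omega^{m-1}$ modulo $N$, and
$\theta_G\wedge N\subset I\Omega$.
\qed

For $q=1$, part (c) is the ``division by $f$'' of \cite{Fr} and
\cite{Ya}.

\section{The lifting lemma}

We pass from infinity to $F$ by means of a standard property of regular
sequences, whose proof we include. For $\alpha\in\mathbb N^q$, write
$F^\alpha=f_1^{\alpha_1}\cdots f_q^{\alpha_q}$.

\medskip
\noindent{\bf Lifting Lemma} {\it Let $(u_j)$ be a family of $k$-forms
whose leading terms $\overline{u}_j$ give a basis of
$\Omega^k/I\Omega^k$. For every $r$, the products $F^\alpha u_j$ of
degree $\leq r$ are a basis of the vector space of $k$-forms of degree
$\leq r$. In particular, $(u_j)$ is a basis of the $A$-module
$\Omega^k$.}

\medskip
\dem The weights being positive, this vector space has finite dimension
and we may use induction on the degree. If $\omega$ has degree $r$, write
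its leading term as $\sum\lambda_j\overline{u}_j+\sum g_i\eta_i$, with
all terms homogeneous of degree $r$. Then
$\omega-\sum\lambda_ju_j-\sum f_i\eta_i$ has degree $<r$, and
$\deg\eta_i\leq r-\deg f_i<r$. By induction, the products of degree
$\leq r$ span.

It remains to count them. Let $h(z)$ be the Hilbert series of the graded
space $\Omega^k$. By (CM), the sequence $g_1,\dots,g_q$ is regular on
this free $S$-module, so the Hilbert series of $\Omega^k/I\Omega^k$ is
$$
\sum_j z^{\deg u_j}=h(z)\prod_i\bigl(1-z^{\deg f_i}\bigr).
$$
Hence $\sum_{\alpha,j}z^{\deg(F^\alpha u_j)}=h(z)$. The number of
products of degree $\leq r$ is therefore the dimension of the space that
they span.
\qed

We apply this to the $A$-modules
$$
\Omega^k_F=\Omega^k\Big/\sum_i df_i\wedge\Omega^{k-1},\qquad
M^k=\Omega^k_F/d\Omega^{k-1}_F,
$$
and to the map
$$
D:M^k\longrightarrow\Omega^{k+q+1},\qquad
D\omega=\theta_F\wedge d\omega .
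$$
Both $d:\Omega_F^{k-1}\to\Omega_F^k$ and $D$ are $A$-linear, because
$dA\subset\sum A\,df_i$.

\begin{lem}\label{bases}
{\rm(a)} The $A$-module $M^0$ has the basis $\{1\}\sqcup W^0$. For
$0<k\leq c$, the $A$-module $M^k$ has the basis $W^k$.

{\rm(b)} For $k<c$, the family $(Dw)_{w\in W^k}$ is part of an $A$-basis
of $\Omega^{k+q+1}$.

{\rm(c)} If $c\geq m$, the $A$-module $\Omega^n/DM^{m-1}$ is free of
rank $\mu$.
\end{lem}
\dem (a) Let $k\leq c$. The forms $dg_L\wedge e$ of proposition
\ref{infinity}(a) are non-zero, so they are the leading terms of the
forms
\begin{equation}\label{basis}
df_L\wedge e,\qquad |L|\leq k,\quad e\in E^{k-|L|}.
\end{equation}
By the lifting lemma, the latter are an $A$-basis of $\Omega^k$. By the
same statement for $k-1$, those with $L\neq\emptyset$ generate
$\sum df_i\wedge\Omega^{k-1}$. So $E^k$ is an $A$-basis of $\Omega^k_F$.
For $k>0$ we have $E^k=dW^{k-1}\sqcup W^k$, and $d\Omega_F^{k-1}$ is
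generated by $dE^{k-1}$, that is, by $dW^{k-1}$.

(b) Using proposition \ref{infinity}(b), add homogeneous forms to the
$\theta_G\wedge dw$ so as to get a basis modulo $I\Omega$. Since
$\theta_G\wedge dw$ is the leading term of $Dw$, the lifting lemma shows
that the $Dw$ and the added forms make up an $A$-basis.

(c) For $k=m-1$, proposition \ref{infinity}(c) says that the number of
forms added in (b) is $\dim\Omega^n/(I+J)\Omega^n=\mu$. By (a), the $Dw$
generate $DM^{m-1}$.
\qed

\section{Proof of theorem \ref{fibres}}

Fix $y\in\CC^q$. For an $A$-module $M$, put $M_y=M/\sum(f_i-y_i)M$. An
$A$-basis of $M$ gives a $\CC$-basis of $M_y$. Because
$df_i\wedge\eta=d\bigl((f_i-y_i)\eta\bigr)-(f_i-y_i)\,d\eta$, the space
$M^k_y$ is the quotient of $\Omega^k$ by the forms exact on $F^{-1}(y)$.
Thus
$$
H^k(F^{-1}(y))=\ker\bigl(D:M^k_y\longrightarrow\Omega^{k+q+1}_y\bigr).
$$

\noindent{\bf Assertion 1:} {\it $H^0(F^{-1}(y))=\CC$, and
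$H^k(F^{-1}(y))=0$ for $0<k<c$.}

\medskip
By lemma \ref{bases}(a), a basis of $M^k_y$ is given by $W^k$, together
with $1$ if $k=0$. By lemma \ref{bases}(b), the $Dw$ are linearly
independent in $\Omega^{k+q+1}_y$. Since $D1=0$, the assertion follows.

\medskip
\noindent{\bf Assertion 2:} {\it If $c\geq m$, then $W^m$ gives a basis
of $H^m(F^{-1}(y))$.}

\medskip
As $\Omega^{n+1}=0$, this group is $M^m_y$, and lemma \ref{bases}(a)
applies.

\medskip
\noindent{\bf Assertion 3:} {\it If $c\geq m$, then $W^m$ has $\mu$
elements.}

\medskip
Consider the $A$-linear map
$$
\Phi:M^m\longrightarrow\Omega^n/DM^{m-1},\qquad
\omega\longmapsto\theta_F\wedge\omega ,
$$
which is the polynomial version of the classical map $H'\to H''$ of
\cite{Br} and \cite{Gr}. By lemma \ref{bases}, its source is free on
$W^m$ and its target is free of rank $\mu$. So it is enough to show that
$\Phi$ becomes bijective over the fraction field of $A$.

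Let $J_F$ be the ideal of the coefficients of $\theta_F$. Its zero set is
the critical set of $F$. By (GS) and the Nullstellensatz, $J_F$ contains
a non-zero element $\delta$ of $A$. The cokernel of $\Phi$ is
$\Omega^n/J_F\Omega^n$, which is killed by $\delta$. If
$\Phi(\omega)=0$, then $\theta_F\wedge(\omega-d\beta)=0$ for some
$\beta\in\Omega^{m-1}$. Lemma \ref{division}(i), with $R=S$, gives
$\delta(\omega-d\beta)\in\sum df_i\wedge\Omega^{m-1}$, so
$\delta\omega=0$ in $M^m$. Thus $\delta$ kills the kernel as well.
\qed

\section{Proof of theorem \ref{relative}}

By definition, $H^k(F)$ is the kernel of $D:M^k\to\Omega^{k+q+1}$.

\subsection{Relative $k$-cohomology for $k<c$}

The module $M^k$ is free on $W^k$, together with $1$ if $k=0$, and the
$Dw$ are linearly independent over $A$ (lemma \ref{bases}). As $D1=0$,
the kernel of $D$ is $A$ for $k=0$, and zero for $0<k<c$.

\subsection{Relative $m$-cohomology}

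Assume $c\geq m$ and take $W^m=\{\omega_1,\dots,\omega_\mu\}$. Then
$H^m(F)=M^m$ is free on the $\omega_i$ by lemma \ref{bases}(a), which
gives the uniqueness of the $a_i$.

By the lifting lemma applied to the basis (\ref{basis}), an $m$-form
$\omega$ is a linear combination of terms of degree $\leq\deg\omega$ of
three kinds:
$$
F^\alpha\omega_i,\qquad
F^\alpha df_L\wedge e\quad(L\neq\emptyset),\qquad
F^\alpha dw\quad(w\in W^{m-1}).
$$
The degree of each term is the sum of the degrees of its factors, because
the product of their leading terms is non-zero. So the terms of the first
kind give the $a_i(F)\omega_i$, with the required bound. A term of the
second kind equals $\eta\wedge df_j$ for some $j\in L$, with
$\deg\eta\leq\deg\omega-\deg f_j$. For the third kind, we have
$\deg dw=\deg w$ and
$$
F^\alpha dw=d(F^\alpha w)-\sum_{j:\ \alpha_j>0}
df_j\wedge\alpha_j\frac{F^\alpha}{f_j}\,w .
$$
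Here $F^\alpha w$ has degree $\leq\deg\omega$, and the factor of $df_j$
has degree $\leq\deg\omega-\deg f_j$. Adding up the terms yields the
expansion.
\qed

\section{An example}

Take all weights equal to 1, $q=1$ and $g_1=x_1x_2$. For $n=2$ we have
$c=m=\mu=1$, and we can choose $W^0=\{x_1^i,x_2^i:i\geq1\}$ and
$W^1=\{x_1dx_2\}$. For any polynomial $f$ with leading term $x_1x_2$,
the $\CC[f]$-basis (\ref{basis}) of $\Omega^1$ is
$$
df,\quad x_1^i\,df,\quad x_2^i\,df,\quad d(x_1^i),\quad d(x_2^i)
\quad(i\geq1),\qquad x_1dx_2 .
$$
Only the last element survives in $H^1(f)$.

For $n=3$, the singular set at infinity is a line, so $m=2$ and $c=1$.
If $f=x_1x_2$, the form $x_2dx_1$ is relatively closed. It restricts to
$dx_1/x_1$ on $f^{-1}(1)$, where it is not exact. Hence the vanishing
statements do not extend to $k=c$. If $f=x_1x_2+x_3$, then $x_1,x_2,f$
are coordinates on $\CC^3$, and integrating in $x_1$ shows that $M^2=0$.
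But $W^2$ is infinite, since (\ref{poincare}) identifies
$\Omega^2_\infty/d\Omega^1_\infty$ with
$\Omega^3_\infty\simeq\CC[x_3]$. Hence lemma \ref{bases}(a) does not
extend to $k=c+1$.

\end{document}
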